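\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Po}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathsf e}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{\bf When do dead leaves have Gaussian fluctuations?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a {\em dead leaves random measure} to satisfy the central limit theorem (CLT), assuming only first moments. The CLT holds if and only if it holds for an associated Poisson shot noise, and a functional CLT in time then follows automatically. In particular, it suffices that the volume and the mass of a leaf have finite second moments. This is the weakest possible condition on the joint law of these two quantities, and under it we also prove a CLT that is uniform over time and over classes of windows. The limiting variance is positive unless the measure is deterministic. This removes the boundedness and higher moment assumptions from a theorem of Penrose, and answers several of his questions.
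\end{abstract}

\section{Introduction}
\subsection{Overview}

In Matheron's {\em dead leaves model} (DLM) \cite{Mat,BGR}, random compact sets land on $\R^d$ at the points of a space-time Poisson process, each hiding whatever lies beneath it. Penrose \cite{Pen} attached to each leaf $S$ a finite measure $M$, such as the surface measure of $\partial S$. The part of these measures still in view at time $t$ is the {\em dead leaves random measure} (DLRM) $\xi_t$.

His main limit theorem \cite[Theorem 4.3]{Pen} assumes that $S$ and the support of $M$ lie in a fixed ball. It gives Gaussian finite-dimensional limits for the fluctuations of $\xi_t$ on large scales when the total mass $|M|$ has a moment of order $2+\eps$. With a moment of order $4+\eps$, it gives convergence in time to an Ornstein--Uhlenbeck process. Penrose asked whether moment conditions can replace the fixed ball, and whether there is convergence in a function space with both a space and a time parameter. He also left open whether the limiting variance is positive.

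In this paper we determine exactly when the CLT holds (Theorem \ref{criterion}). Subtract from $M$ the multiple of Lebesgue measure on $S$ that makes its expected total mass zero, and add up the resulting signed measures {\em with no covering at all}. The DLRM satisfies the CLT if and only if this Poisson shot noise does, which is an explicit condition on a single leaf. The functional CLT needs no further hypothesis.

The condition holds whenever $|M|$ and the volume of $S$ have finite second moments, whatever the shape or diameter of the leaves (Theorem \ref{moments}). Under these moment assumptions we also obtain convergence that is uniform in space and time (Theorem \ref{uniform}). No weaker assumption on the joint law of mass and volume is enough even for tightness (Proposition \ref{sharp}). Positivity of the variance is part of Theorem \ref{order}. We do not consider rates of convergence, or the model started out of equilibrium.

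Sections \ref{secline} and \ref{secplane} state the consequences for cell boundaries when $d=1$ and $d=2$, and Section \ref{secgen} states the general results. The proofs are in Sections \ref{secproofs}--\ref{secapps}.

\subsection{Motivation and earlier work}

Dead leaves models of natural images often use leaves whose sizes follow a power law \cite{LMH}. It is therefore natural to ask how heavy the tails can be before Gaussian fluctuations are lost.

We know of no improvement of \cite[Theorem 4.3]{Pen} in the literature. General CLTs for geometric functionals, such as \cite{Pen07,LPS,Tra} and the recent \cite{BYY,TY}, give sufficient conditions involving moments of order greater than two, together with quantitative control of long-range dependence. Ornstein--Uhlenbeck limits for local statistics of other spatial dynamics appear in \cite{OBA}. Normal convergence of Poisson shot noise is a classical subject; see \cite{Lane}.

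Several of our tools are borrowed. Time reversal is standard for the DLM. The identity $\E[\xi_u-\E\xi_u\mid \xi_r,\,r\le t]=e^{-\lambda(u-t)}(\xi_t-\E\xi_t)$ for $u>t$, with $\lambda$ the mean leaf volume, is in the proof of \cite[Theorem 4.2]{Pen}. We study the jumps of the corresponding martingale, in the tradition of Holley and Stroock \cite{HS}, and use a differential equation for the characteristic function, as in \cite{Tik}. Combining uniform boundedness with random signs is a device from harmonic analysis \cite{Ste}. The chaining in Section \ref{secchain} is Ossiander's \cite{Oss}, arranged as in \cite[Lemma 19.34]{vdV}; Nishiyama \cite{Nis} developed it for point process martingales.

\subsection{Notation and terminology}

Write $\cH_k$ for $k$-dimensional Hausdorff measure, so $\cH_d$ is Lebesgue measure. Let $(S,M)$ be a random pair with law $\Q'$, where $S\subset\R^d$ is compact and $M$ is a finite measure on $\R^d$. The measure need not be supported by $S$. Put $H:=\cH_d(S)$ and $|M|:=M(\R^d)$. Our only standing assumptions are
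\[
0<\lambda:=\E H<\infty,\qquad 0<\E|M|<\infty .
\]
Set $\alpha:=\E|M|/\lambda$ and $V:=|M|+\alpha H$, and define
\[
\mu:=M-\alpha\cH_d(S\cap\cdot),\qquad
h(k):=\E|\hat\mu(k)|^2,\qquad K:=\sup_{k\in\R^d}h(k)\in[0,\infty],
\]
where $\hat\mu(k):=\int e^{ik\cdot y}\mu(dy)$. The total variation of $\mu$ is at most $V$, and $\hat\mu(0)=|M|-\alpha H$ has mean zero.

A {\em placed leaf} is a triple $z=(x,S,M)$ with $x\in\R^d$. We write $S_z$, $M_z$, $\mu_z$ for the translates of $S$, $M$, $\mu$ by $x$, and put $m:=\cH_d\otimes\Q'$. Let $\Po=\sum_i\delta_{(t_i,z_i)}$ be a Poisson process with intensity $dt\,m(dz)$, $t\in\R$. The DLRM and the associated shot noise are
\[
\xi_t:=\sum_{i:\,t_i\le t}M_{z_i}\Big(\cdot\setminus\bigcup_{j:\,t_i<t_j\le t}S_{z_j}\Big),
\qquad
\Sigma:=\sum_{i:\,0<t_i\le1}\mu_{z_i}.
\]
By the Mecke formula \cite{LP}, $\xi_t$ has intensity $\alpha$.

Let $\cL$ be the class of bounded integrable Borel functions $\R^d\to\R$, and $C_c$ the subclass of continuous functions of compact support. We write $\nu(f)$ for $\int f\,d\nu$, and $\|\cdot\|_2$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^d)$. As in \cite{Pen}, for $n\in\N$ let $W_n:=[0,n^{1/d}]^d$ and $T_nf(y):=f(n^{-1/d}y)$. For $f\in\cL$ set
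\begin{gather*}
X_n(t,f):=n^{-1/2}\big(\xi_t(T_nf)-\E\xi_t(T_nf)\big),\\
\Sigma_n(f):=n^{-1/2}\Sigma(T_nf),\qquad a_{n,f}(z):=n^{-1/2}\mu_z(T_nf).
\end{gather*}

Normal laws may have variance zero. A sequence of random variables $Z_n$ is {\em tight up to centring} if $Z_n-c_n$ is tight for some constants $c_n$. Convergence {\em in the uniform norm} means weak convergence in the space of bounded functions on the index set, in the sense of \cite{VW}. Throughout, $I\subset\R$ is an arbitrary compact interval of times.

\section{Cell boundaries on the line}
\label{secline}

Take $d=1$ and assume $\E\cH_0(\partial S)<\infty$. Let $\eta_t$ be the point process of cell boundaries of the DLM at time $t$.

\begin{theo}[Two-parameter CLT for $\eta_t$]
\label{line}
(a) Suppose $\E[\cH_0(\partial S)^2]+\E H^2<\infty$. Then the random field
\[
n^{-1/2}\big(\eta_t([0,ns])-\E\eta_t([0,ns])\big),\qquad (s,t)\in[0,1]\times I,
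\]
converges in the uniform norm to a continuous centred Gaussian field with covariance $\sigma^2\min(s,s')e^{-\lambda|t-t'|}$, where $\sigma>0$.

(b) If the leaves are intervals and $\E H^2=\infty$, then $n^{-1/2}\eta_0([0,n])$ is not tight up to centring.
\end{theo}

\noindent{\bf Remarks.} For interval leaves, the number of cells in $[0,n]$ therefore satisfies a CLT on the scale $n^{1/2}$ exactly when $\E H^2<\infty$. Part (a) is the two-parameter extension proposed after Theorem 2.6 of \cite{Pen}.

\section{Cell boundaries in the plane}
\label{secplane}

Take $d=2$. Assume, as in \cite{Pen}, that $\cH_1(\partial S\cap\cdot)$ is a random measure, and also that $\E\cH_1(\partial S)<\infty$. Let $\phi_t$ be the length measure of the cell boundaries at time $t$.

\begin{theo}[Set-indexed CLT for $\phi_t$]
\label{plane}
(a) Suppose $\E[\cH_1(\partial S)^2]+\E H^2<\infty$. Then the random field
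\[
n^{-1/2}\big(\phi_t(n^{1/2}A)-\E\phi_t(n^{1/2}A)\big),
\]
indexed by $t\in I$ and the compact convex sets $A\subset[0,1]^2$, converges in the uniform norm to a centred Gaussian field with covariance $\sigma^2\cH_2(A\cap A')e^{-\lambda|t-t'|}$, where $\sigma>0$.

(b) If all leaves are similar to one fixed set, the hypothesis of (a) reduces to $\E H^2<\infty$. If it fails in this case, then $n^{-1/2}\phi_0(W_n)$ is not tight up to centring.
\end{theo}

\section{Results for general dead leaves random measures}
\label{secgen}

Now let $d$ be arbitrary. With $(S,M)$ independent of $\Po$, define
\[
\theta^2:=\E\big[(\xi_0(S)-\alpha H)^2\big].
\]

\begin{theo}[Order of the fluctuations]
\label{order}
The following are equivalent.

(a) For each $f\in C_c$, the sequence $X_n(0,f)$ is tight up to centring.

(b) For each $f\in C_c$, the sequence $\Sigma_n(f)$ is tight up to centring.

(c) $K<\infty$.

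\noindent If they hold, then $\theta^2\le K$, and for $f\in\cL$,
\begin{equation}
2\lambda\Var X_n(0,f)=\int a_{n,f}^2\,dm+\theta^2\|f\|_2^2+o(1).
\label{varasy}
\end{equation}
Moreover $\theta>0$ unless $\mu=0$ almost surely, in which case $\xi_t=\alpha\cH_d$.
\end{theo}

The next theorem is our main result.

\begin{theo}[Criterion for the CLT]
\label{criterion}
The following are equivalent.

(a) For each $f\in C_c$, $X_n(0,f)$ converges in distribution to a centred normal law.

(b) For each $f\in C_c$, $\Sigma_n(f)$ converges in distribution to a centred normal law.

(c) $K<\infty$, and for each $f\in C_c$ there is a number $q(f)$ such that
\begin{equation}
m\{|a_{n,f}|>\eps\}\to0\ \mbox{ for all }\eps>0,\qquad
\int a_{n,f}^2\one\{|a_{n,f}|\le1\}\,dm\to q(f).
\label{GK}
\end{equation}

If they hold, then they hold for all $f\in\cL$, and $q$ is a quadratic form on $\cL$. Moreover, for any $f_1,\dots,f_r\in\cL$, the process $(X_n(\cdot,f_j))_{j\le r}$ converges in distribution in the Skorohod space $D(I,\R^r)$ to $(X(\cdot,f_j))_{j\le r}$. Here $X$ is the centred Gaussian field, continuous in time, with
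\begin{equation}
\E[X(t,f)X(u,g)]=\frac{q(f,g)+\theta^2\langle f,g\rangle}{2\lambda}\,e^{-\lambda|t-u|},
\label{limcov}
\end{equation}
and $q(\cdot,\cdot)$ is the symmetric bilinear form associated with $q$.
\end{theo}

The test functions of \cite{Pen} form a class lying between $C_c$ and $\cL$. So (c) is necessary for the finite-dimensional convergence in \cite[Theorem 4.3]{Pen}, and sufficient for functional convergence.

\begin{theo}[CLT under second moments]
\label{moments}
Suppose $h$ is bounded, and continuous at the origin; this is so if $\E|M|^2+\E H^2<\infty$. Then the conditions of Theorem \ref{criterion} hold, and (\ref{limcov}) equals
\begin{equation}
\sigma^2\langle f,g\rangle e^{-\lambda|t-u|},\qquad\mbox{where }\
\sigma^2:=\frac{\E[(|M|-\xi_0(S))^2]}{2\lambda}.
\label{sigma}
\end{equation}
The covariances of $X_n$ converge to (\ref{sigma}), and $\sigma>0$ unless $\mu=0$ almost surely. If $\E|M|^2+\E H^2<\infty$, then with $\lambda_y:=\E\cH_d(S\cup(S+y))$,
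\begin{equation}
\sigma^2=\E\iint\lambda_{y-y'}^{-1}\,\mu(dy)\mu(dy').
\label{sigma2}
\end{equation}
\end{theo}

Expanding $\mu$ in (\ref{sigma2}) gives the constant $\sigma_0^2=v_4+v_5-v_6$ of \cite[Theorem 4.2]{Pen}.

Call a class $\cF\subset\cL$ {\em admissible} if its members are uniformly bounded and vanish outside a common bounded set, and each is the pointwise limit of a sequence from a fixed countable subclass $\cF_0$. Let $N(\eps)$ be the least number of brackets $\{f:l\le f\le u\}$, with $l,u$ Borel and $\|u-l\|_2\le\eps$, needed to cover $\cF$.

\begin{theo}[Uniform CLT in space and time]
\label{uniform}
Suppose $\E|M|^2+\E H^2<\infty$. Let $\cF$ be admissible, with $\int_0^1\sqrt{\log N(\eps)}\,d\eps<\infty$. Then $X_n$, indexed by $I\times\cF$, converges in the uniform norm to a centred Gaussian field with covariance (\ref{sigma}). The limit has paths that are uniformly continuous with respect to $|t-u|+\|f-g\|_2$.
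\end{theo}

The entropy condition is the one in Ossiander's theorem for independent samples \cite{Oss}.

\begin{prop}[Sharpness of the moment condition]
\label{sharp}
(a) If $n^{-1/2}\xi_0(W_n)$ is tight up to centring, then $\E[(|M|-\alpha H)^2]<\infty$. In that case $\E|M|^2$ and $\E H^2$ are both finite or both infinite.

(b) Suppose $\E|M|^2+\E H^2=\infty$. Then there is a DLRM with the same joint law of $(|M|,H)$ for which the conditions of Theorem \ref{order} fail.
\end{prop}

In particular, for bounded leaves the CLT holds if and only if $\E|M|^2<\infty$.

\medskip
\noindent{\bf Examples.} The following examples, verified in Section \ref{secapps}, show why Theorem \ref{criterion} cannot be reduced to a condition on variances. Both have $d=1$.

1. Let $S=[0,H]$ with $\Pr[H>t]=t^{-2}$ for $t\ge1$, and let $M$ be Lebesgue measure on $[0,H/2]$. Then $\E|M|^2=\E H^2=\infty$, but the CLT holds. For $\|f\|_2>0$, $\Var X_n(0,f)$ converges to a number strictly larger than the variance of the limit law.

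2. Let $v_j:=2^{3^j}$ for $j\ge1$. With probability $v_j^{-2}$, let $S=[0,v_j]$ and let $M$ be Lebesgue measure on $S+2v_j^2$. With the remaining probability, let $S=[0,1]$ and let $M$ be Lebesgue measure on $S$. Then $\Var X_n(0,f)$ is bounded for each $f\in\cL$, but the CLT fails.

\section{Proofs for the DLRM}
\label{secproofs}

For $y\in\R^d$ and $g\in\cL$, Fubini's theorem and Plancherel's theorem give
\begin{gather}
m\{z:y\in S_z\}=\lambda,\qquad \int M_z(g)\,m(dz)=\alpha\lambda\int g,\qquad \int\mu_z(g)\,m(dz)=0,
\label{basic}\\
\int\mu_z(g)^2\,m(dz)=(2\pi)^{-d}\int h(k)|\hat g(k)|^2dk\le K\|g\|_2^2 .
\label{planch}
\end{gather}
The process $\Po$ is mixing under spatial translations. Hence the stationary fields that we build from it are ergodic, also under any lattice of translations.

Put $\zeta_t:=\xi_t-\alpha\cH_d$. For $t>0$ let $U_t:=\R^d\setminus\bigcup_{0<t_j<t}S_{z_j}$, so $\Pr[y\in U_t]=e^{-\lambda t}$. Almost surely, the sets $S_{z_i}\cap U_{t_i}$ with $t_i>0$ partition $\R^d$ up to a Lebesgue-null set. By reversing time, we see that each $\zeta_t$ has the same law as
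\begin{equation}
\zeta:=\sum_{i:\,t_i>0}\mu_{z_i}(\cdot\cap U_{t_i}).
\label{reversed}
\end{equation}

\begin{lemm}
\label{varlem}
For $g\in\cL$ we have $\E\zeta(g)=0$ and
\begin{equation}
\E[\zeta(g)^2]=\int_0^\infty\!\!\int\E\big[\mu_z(g\one_{U_t})^2\big]\,m(dz)\,dt,
\label{iso}
\end{equation}
where both sides may be infinite. Consequently
\begin{equation}
\frac1{2\lambda}\int\mu_z(g)^2m(dz)\le\E[\zeta(g)^2]\le\frac K\lambda\|g\|_2^2 .
\label{twosided}
\end{equation}
\end{lemm}

\begin{proof}
The integrand $\mu_z(g\one_{U_t})$ is predictable. Its absolute value has integral at most $2\alpha\int|g|$ with respect to $\Pr\otimes dt\otimes m$, and its $m$-integral vanishes by (\ref{basic}). Hence the sum of the terms of (\ref{reversed}) with $t_i\le t$, evaluated at $g$, is a martingale of integrable variation. The second moment of its final value equals the expected sum of its squared jumps, whether finite or not. This is (\ref{iso}).

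The lower bound follows from Jensen's inequality, since $\E\mu_z(g\one_{U_t})=e^{-\lambda t}\mu_z(g)$. For the upper bound, apply (\ref{planch}) to $g\one_{U_t}$ and use $\E\|g\one_{U_t}\|_2^2=e^{-\lambda t}\|g\|_2^2$.
\end{proof}

\begin{lemm}
\label{baire}
Each of conditions (a) and (b) of Theorem \ref{order} implies $K<\infty$.
\end{lemm}

\begin{proof}
Let $Z$ be the difference of two independent copies of $\zeta$ in case (a), and of $\Sigma$ in case (b). Let $\mathcal E$ be the Banach space of continuous functions on $\R^d$ that vanish outside $W_1$, with the supremum norm. For each $f\in\mathcal E$, the sequence $n^{-1/2}Z(T_nf)$ is tight. So the sets
\[
\Big\{f\in\mathcal E:\ \sup_n\Pr\big[|Z(T_nf)|>A\sqrt n\,\big]\le1/48\Big\},\qquad A\in\N,
\]
cover $\mathcal E$. They are closed, by Fatou's lemma, so one of them contains a ball, by Baire's theorem. Taking differences, we find $A<\infty$ such that
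\begin{equation}
\Pr\big[|Z(T_nf)|>A\sqrt n\,\big]\le1/24\qquad\mbox{for all $n$ and all $f\in\mathcal E$ with }\|f\|_\infty\le1 .
\label{equi}
\end{equation}

Fix $p\in\N$ and $g\in\mathcal E$ with $\|g\|_\infty\le1$. For $n=p\ell^d$ with $\ell\in\N$, the cube $W_n$ is tiled by $\ell^d$ translates of $W_p$. Let $Z_j$ be the $Z$-integrals of the corresponding translates of $T_pg$. For any signs $s_j$, the sum $\sum_js_jZ_j$ is of the form $Z(T_nf)$ with $f$ as in (\ref{equi}).

Choose the signs independently and uniformly. Given $Z$, the Paley--Zygmund inequality shows that $(\sum_js_jZ_j)^2\ge\frac12\sum_jZ_j^2$ with probability at least $1/12$. Hence $\Pr[\sum_jZ_j^2>2A^2n]\le1/2$. Letting $\ell\to\infty$, the ergodic theorem gives $\E[Z(T_pg)^2]\le2A^2p$.

Now use (\ref{twosided}) in case (a), and $\Var\Sigma(T_pg)=\int\mu_z(T_pg)^2m(dz)$ in case (b). Separating real and imaginary parts, we obtain a constant $C$ such that
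\[
p^{-1}\int|\mu_z(T_pg)|^2\,m(dz)\le C
\]
for all $p$ and all continuous complex $g$ with $|g|\le\one_{W_1}$. Fix a non-zero $\chi\in\mathcal E$ with $|\chi|\le1$, and take $g(y)=\chi(y)\exp(ip^{1/d}k\cdot y)$. The inequality becomes
\[
\E\int\Big|\int\chi(x+p^{-1/d}y)e^{ik\cdot y}\mu(dy)\Big|^2dx\le C .
\]
Letting $p\to\infty$, Fatou's lemma yields $\|\chi\|_2^2\,h(k)\le C$ for every $k$.
\end{proof}

We next let time run forwards. Define $\xi_{t-}$ like $\xi_t$, but using only arrivals strictly before $t$, and put $\zeta_{t-}:=\xi_{t-}-\alpha\cH_d$.

\begin{lemm}
\label{jumps}
Let $g\in\cL$ and $J(t,z):=\mu_z(g)-\zeta_{t-}(g\one_{S_z})$. Then $\E\int|J(t,z)|\,m(dz)\le2\alpha\lambda\int|g|$. Almost surely, for all $s<t$,
\begin{equation}
\zeta_t(g)-\zeta_s(g)=\sum_{i:\,s<t_i\le t}J(t_i,z_i),\qquad \int J(t,z)\,m(dz)=-\lambda\zeta_{t-}(g).
\label{sde}
\end{equation}
In particular, $e^{\lambda t}\zeta_t(g)$ is a right-continuous martingale for the natural filtration of $\Po$.
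\end{lemm}

\begin{proof}
The Lebesgue terms cancel, so $J(t,z)=M_z(g)-\xi_{t-}(g\one_{S_z})$. The bound and the second identity follow from (\ref{basic}).

By the Mecke formula, almost surely, for each $i$ and $M_{z_i}$-almost every $y$, only finitely many leaves cover $y$ in any bounded time interval. The mass of $M_{z_i}$ at $y$ is thus added at time $t_i$, and removed on the arrival of the first later leaf covering $y$. Summing the additions and removals gives the first identity; both sums converge absolutely, since they have finite means when $g$ is replaced by $|g|$. Finally, (\ref{sde}) shows that $\zeta_t(g)+\lambda\int_s^t\zeta_r(g)\,dr$, $t\ge s$, is a martingale, and the last assertion follows on integrating by parts.
\end{proof}

For the next two lemmas, assume $K<\infty$ and fix $f\in\cL$. Write
\[
a_n:=a_{n,f},\qquad b_n(z):=-n^{-1/2}\zeta(\one_{S_z}T_nf),\qquad \rho(v):=\min(|v|,v^2).
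\]
By Lemma \ref{jumps}, a leaf $z$ arriving at time $t$ makes $X_n(\cdot,f)$ jump by $a_n(z)+b_n(z)$, with $b_n$ computed from $\zeta_{t-}$. By (\ref{planch}) and (\ref{twosided}),
\begin{equation}
\int a_n^2\,dm\le K\|f\|_2^2,\qquad \E[X_n(t,f)^2]\le\lambda^{-1}K\|f\|_2^2,\qquad \theta^2\le K .
\label{bounds}
\end{equation}

\begin{lemm}
\label{cover}
As $n\to\infty$, $\int b_n^2\,dm\to\theta^2\|f\|_2^2$ in $L^1(\Pr)$, and $\E\int\rho(b_n)^2dm\to0$.
\end{lemm}

\begin{proof}
For $z=(x,S,M)$ put $\beta_n(z):=-n^{-1/2}T_nf(x)\,\zeta(S_z)$. By (\ref{twosided}),
\[
\E\int(b_n-\beta_n)^2dm\le\frac K\lambda\,\E\int_S\|f(\cdot+n^{-1/d}y)-f\|_2^2\,dy .
\]
This tends to zero by dominated convergence, since $\E H<\infty$. As $\rho$ is Lipschitz, it suffices to prove both assertions for $\beta_n$.

We have $\int\beta_n^2\,dm=n^{-1}\int T_nf(x)^2\,\Gamma(x)\,dx$, where $\Gamma(x):=\int\zeta(S+x)^2\,d\Q'$ is a stationary ergodic field with mean $\theta^2$. The $L^1$ ergodic theorem gives the first assertion when $f^2$ is a step function, and approximation of $f^2$ in $L^1(\R^d)$ gives it in general. For the second, with $S$ independent of $\zeta$,
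\[
\E\int\rho(\beta_n)^2dm=\int\E\min\big(f(x)^2\zeta(S)^2,\ n^{-1}f(x)^4\zeta(S)^4\big)\,dx\to0 .\qedhere
\]
\end{proof}

The next lemma says that the two parts of a jump decouple. Put $\ex(v):=e^{iv}-1-iv$ and
\[
\psi_n(u):=\int\ex(ua_n)\,dm,\qquad \Psi_n(u):=\int\ex(u(a_n+b_n))\,dm,\qquad u\in\R .
\]
Since $\int a_n\,dm=0$, the characteristic function of $\Sigma_n(f)$ is $e^{\psi_n}$.

\begin{lemm}
\label{decouple}
For each $u\in\R$, $\Psi_n(u)-\psi_n(u)\to-\frac12u^2\theta^2\|f\|_2^2$ in $L^1(\Pr)$.
\end{lemm}

\begin{proof}
Replacing $f$ by $uf$, we may take $u=1$. For real $a,b$,
\[
\ex(a+b)-\ex(a)=-\tfrac12b^2+\big[\ex(b)+\tfrac12b^2+(e^{ia}-1)\ex(b)\big]+i(e^{ia}-1)b .
\]
Substitute $a_n,b_n$ and integrate against $m$. Lemma \ref{cover} deals with the first term. The square bracket has modulus at most $(|b|+2|a|)\rho(b)$, so its integral tends to zero in $L^1(\Pr)$, by Lemma \ref{cover}, (\ref{bounds}) and the Cauchy--Schwarz inequality.

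For the last term, Fubini's theorem gives
\[
\int(e^{ia_n}-1)b_n\,dm=-n^{-1/2}\zeta(g_nT_nf),\qquad
g_n(y):=\int(e^{ia_n(z)}-1)\one\{y\in S_z\}\,m(dz).
\]
Since $|a_n|\le n^{-1/2}\|f\|_\infty V$,
\[
\|g_n\|_\infty\le\E\big[H\min(2,n^{-1/2}\|f\|_\infty V)\big]\to0 .
\]
By (\ref{twosided}), the second absolute moment of the last term is at most $\lambda^{-1}K\|g_n\|_\infty^2\|f\|_2^2$, which tends to zero.
\end{proof}

Still assuming $K<\infty$, fix $s\in\R$ and set
\[
L_n(t,f):=X_n(t,f)-X_n(s,f)+\lambda\int_s^tX_n(r,f)\,dr,\qquad t\ge s .
\]
By Lemma \ref{jumps}, this is the compensated sum of the jumps of $X_n$. It is a square-integrable martingale with predictable quadratic variation $\int_s^t\Gamma_n(r)\,dr$, where $\Gamma_n(r)$ is $\int(a_n+b_n)^2dm$ computed from $\zeta_{r-}$. Solving for $X_n$, we get
\begin{equation}
X_n(t,f)=e^{-\lambda(t-s)}X_n(s,f)+\int_s^te^{-\lambda(t-r)}\,dL_n(r,f).
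\label{OU}
\end{equation}

\begin{proof}[Proof of Theorem \ref{order}]
The equivalences and the bound on $\theta^2$ follow from Lemma \ref{baire} and (\ref{bounds}). Taking variances in (\ref{OU}) and using stationarity gives $2\lambda\Var X_n(0,f)=\E\int(a_n+b_n)^2dm$. Since $a_n$ is deterministic and $\E b_n(z)=0$, Lemma \ref{cover} yields (\ref{varasy}).

Suppose $\theta=0$. Then $\E[\zeta(A)^2]=0$ for some compact $A$ of positive volume. By (\ref{twosided}) and (\ref{planch}), $\int h\,|\widehat{\one_A}|^2=0$. The function $\widehat{\one_A}$ is analytic and not identically zero, so it is non-zero almost everywhere. Hence $h=0$ almost everywhere. Thus, almost surely, the continuous function $\hat\mu$ vanishes, and so $\mu=0$. In that case $\zeta=0$ by (\ref{reversed}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Each of (a), (b), (c) implies $K<\infty$, so we assume this.

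{\em (b) is equivalent to (c).} The law of $\Sigma_n(f)$ is infinitely divisible with no Gaussian part. Its L\'evy measure is the image of $m$ under $a_n$, and its drift, for truncation at $1$, is $-\int a_n\one\{|a_n|>1\}dm$. By the classical criterion \cite[Theorem 15.14]{Kal}, such laws converge to the centred normal law with variance $q(f)$ if and only if (\ref{GK}) holds and the drift tends to zero. The drift has modulus at most $(K\|f\|_2^2\,m\{|a_n|>1\})^{1/2}$, so the last requirement follows from (\ref{GK}).

{\em (a) implies (b).} Write $X_n:=X_n(0,f)$ and $\varphi_n(u):=\E e^{iuX_n}$. By Lemma \ref{jumps}, the increment of $e^{iuX_n(t,f)}$ over $[0,1]$ is the sum of its jumps. By stationarity it has mean zero. Therefore, with $b_n$ and $\Psi_n$ computed from $\zeta_0$,
\[
0=\E\Big[e^{iuX_n}\int(e^{iu(a_n+b_n)}-1)\,dm\Big]=\E\big[e^{iuX_n}(\Psi_n(u)-iu\lambda X_n)\big].
\]
By Lemma \ref{decouple},
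\[
\lambda u\varphi_n'(u)=\varphi_n(u)\big(\psi_n(u)-\tfrac12u^2\theta^2\|f\|_2^2\big)+o(1).
\]
Suppose $X_n$ has a centred normal limit with variance $v$. Its second moments are bounded, so $\varphi_n(u)\to e^{-vu^2/2}$ and $\varphi'_n(u)\to-vue^{-vu^2/2}$. Hence $\psi_n(u)\to-\frac12u^2(2\lambda v-\theta^2\|f\|_2^2)$, which gives (b).

{\em (b) implies the remaining assertions, including (a).} By linearity and the Cram\'er--Wold device, the variables $\Sigma_n(f)$, $f\in C_c$, have jointly Gaussian limits. So $q$ is a quadratic form on $C_c$, and $q(f)\le K\|f\|_2^2$. Since $\E[\Sigma_n(g)^2]\le K\|g\|_2^2$ for all $n$ and $g\in\cL$, both $q$ and the convergence extend to $\cL$ by $L^2$ approximation. Hence so does (\ref{GK}). Put $c(f):=q(f)+\theta^2\|f\|_2^2$. By Lemma \ref{decouple},
\begin{equation}
\Psi_n(1)\to-c(f)/2\quad\mbox{in }L^1(\Pr),\qquad\mbox{for every }f\in\cL .
\label{Psilim}
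\end{equation}

Let $t_0\ge s$, and let $Z_n$ be determined by the arrivals up to time $t_0$, with $|Z_n|\le1$. For $t\ge t_0$ put $F_n(t):=Z_n\exp(i(L_n(t,f)-L_n(t_0,f)))$. The change of variables formula for processes of finite variation gives
\[
\E F_n(t)=\E Z_n+\int_{t_0}^t\E[F_n(r)\Psi_n^{(r)}(1)]\,dr,
\]
where $\Psi_n^{(r)}$ is computed from $\zeta_{r-}$. By (\ref{Psilim}), stationarity and Gronwall's inequality,
\[
\E F_n(t)-e^{-c(f)(t-t_0)/2}\,\E Z_n\to0 .
\]
Apply this on successive time intervals, taking for $f$ arbitrary linear combinations of $f_1,\dots,f_r$. It follows that the finite-dimensional distributions of $(L_n(\cdot,f_j))_{j\le r}$ converge to those of a Brownian motion started at time $s$, with covariance matrix $(c(f_j,f_l))$.

For tightness we use Aldous's criterion \cite{Ald}. It requires that the suprema over bounded intervals be tight, which holds by Doob's inequality. It also requires that the increments over $[\tau_n,\tau_n+\delta_n]$ tend to zero in probability, for uniformly bounded stopping times $\tau_n$ and constants $\delta_n\downarrow0$. By (\ref{bounds}) and Lemma \ref{cover}, the variables $\Gamma_n(0)$ are uniformly integrable. For every $A>0$,
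\[
\E\big[(L_n(\tau_n+\delta_n,f)-L_n(\tau_n,f))^2\big]\le A\delta_n+C\,\E[\Gamma_n(0)\one\{\Gamma_n(0)>A\}],
\]
with $C$ independent of $n$ and $A$. So the criterion applies. The limits of the components are continuous, so the vector process also converges in the Skorohod space.

Take $s<\min I$. The integral in (\ref{OU}) equals $L_n(t,f)-\lambda\int_s^te^{-\lambda(t-r)}L_n(r,f)\,dr$. By the continuous mapping theorem, these integrals converge jointly to the corresponding integrals against Brownian motion. The other term in (\ref{OU}) tends to zero in $L^2$ as $s\to-\infty$, uniformly in $n$ and $t\in I$, by (\ref{bounds}). Letting $n\to\infty$ and then $s\to-\infty$ gives convergence to the stationary Ornstein--Uhlenbeck process with covariance (\ref{limcov}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Since $|\hat\mu|\le V$, if $\E V^2<\infty$ then $h$ is bounded and continuous. Now suppose only that $h$ is bounded, and continuous at $0$. As $k\to0$, we have $\hat\mu(k)\to\hat\mu(0)$ almost surely, with convergence of second moments, and hence in $L^2(\Pr)$.

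Let $a_n^0(z):=n^{-1/2}T_nf(x)\hat\mu(0)$. By Plancherel's theorem and dominated convergence,
\[
\int(a_n-a_n^0)^2dm=(2\pi)^{-d}\int|\hat f(k)|^2\,\E|\hat\mu(n^{-1/d}k)-\hat\mu(0)|^2\,dk\to0 .
\]
As in Lemma \ref{cover}, it follows that $\int a_n^2\,dm\to h(0)\|f\|_2^2$ and $\int\rho(a_n)^2dm\to0$. So (\ref{GK}) holds with $q(f)=h(0)\|f\|_2^2$.

Next, $|M|-\xi_0(S)=\hat\mu(0)-\zeta_0(S)$, and $\zeta_0(S)$ has mean zero given $(S,M)$. Hence $2\lambda\sigma^2=h(0)+\theta^2$. This gives (\ref{sigma}), and positivity follows from Theorem \ref{order}. Convergence of covariances follows from (\ref{varasy}), polarisation and Lemma \ref{jumps}.

Finally, suppose $\E V^2<\infty$. Since $\Pr[y,y'\in U_t]=\exp(-\lambda_{y-y'}t)$, (\ref{iso}) gives
\[
\Var X_n(0,f)=\E\iint\lambda_{y-y'}^{-1}\big\langle f(\cdot+n^{-1/d}y),f(\cdot+n^{-1/d}y')\big\rangle\,\mu(dy)\mu(dy').
\]
As $\lambda_y\ge\lambda$, dominated convergence yields (\ref{sigma2}).
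\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Suppose $Z_n:=n^{-1/2}\zeta(W_n)-c_n$ is tight, with $\zeta$ given by (\ref{reversed}). Then $\E[(1+Z_n^2)^{-1}]\ge\delta$ for some $\delta>0$ and all $n$. Fix $A>0$ and put $w:=\hat\mu(0)\one\{|\hat\mu(0)|\le A\}$, a function of $(S,M)$. Let $\Upsilon_n$ be the centred sum of $n^{-1/2}w\one_{W_n}(x)$ over the arrivals in the time interval $(0,1]$. Then $\E\Upsilon_n^2=\E w^2$.

Inserting an extra point $(t,z)$ into $\Po$ changes $\zeta$ by the signed measure
\[
D_{t,z}:=\mu_z(\cdot\cap U_t)-\sum_{i:\,t_i>t}\mu_{z_i}(\cdot\cap U_{t_i}\cap S_z).
\]
For fixed $(t,z)$, its total variation $\|D_{t,z}\|$ has mean at most $3V$, and its total mass has mean $e^{-\lambda t}\hat\mu(0)$, by (\ref{basic}). By the Mecke formula,
\[
\E[\Upsilon_n\arctan Z_n]=\frac1n\,\E\int_0^1\!\!\int w\one_{W_n}(x)\,
\sqrt n\,\Big[\arctan\Big(Z_n+\frac{D_{t,z}(W_n)}{\sqrt n}\Big)-\arctan Z_n\Big]\,m(dz)\,dt .
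\]
The square bracket, multiplied by $\sqrt n$, differs from $D_{t,z}(\R^d)/(1+Z_n^2)$ by at most
\[
|D_{t,z}|(W_n^c)+\min\big(2\|D_{t,z}\|,\ n^{-1/2}\|D_{t,z}\|^2\big).
\]
By translation invariance and dominated convergence, this error contributes $o(1)$. By the ergodic theorem,
\[
\frac1n\int_0^1\!\!\int w\one_{W_n}(x)D_{t,z}(\R^d)\,m(dz)\,dt\to\E[w^2]\int_0^1e^{-\lambda t}dt\quad\mbox{in }L^1(\Pr).
\]
Therefore
\[
\delta e^{-\lambda}\,\E w^2\le\liminf_n\E[\Upsilon_n\arctan Z_n]\le\frac\pi2(\E w^2)^{1/2}.
\]
So $\E w^2$ is bounded uniformly in $A$, and $\E[\hat\mu(0)^2]<\infty$.

(b) Take the leaf to be the ball of volume $H$ centred at the origin, carrying the measure $|M|\delta_0$. By the Riemann--Lebesgue lemma, $\hat\mu(k)\to|M|$ as $|k|\to\infty$. So $K\ge\E|M|^2$ by Fatou's lemma. Also $K\ge\E[(|M|-\alpha H)^2]$. Hence $K=\infty$.
\end{proof}

\section{Proof of the uniform CLT}
\label{secchain}

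In this section $\E V^2<\infty$, and constants $c,C$ depend only on $\Q'$. We work with (\ref{reversed}), and first replace each $\mu_{z_i}$ by a single weighted atom.

Given $(S,M)$, define a random pair $(Y,w)$ as follows. With probability $|M|/V$, let $w=V$ and let $Y$ have law $M/|M|$. Otherwise, let $w=-V$ and let $Y$ be uniform on $S$. (If $V=0$, put $Y=0$ and $w=0$.) Then
\[
\E[wg(Y)\mid S,M]=\mu(g),\qquad \E w=0,\qquad \E w^2=\E V^2 .
\]
Give the points of $\Po$ conditionally independent marks $(Y_i,w_i)$ of this kind, and put $y_i:=x_i+Y_i$, where $x_i$ is the location of $z_i$. The points $(t_i,y_i,w_i)$ form a Poisson process with intensity $dt\otimes\nu$, where $\nu$ is the product of $\cH_d$ and the law of $w$.

Let $\tau(y):=\inf\{t_j>0:y\in S_{z_j}\}$, so $y\in U_t$ if and only if $t\le\tau(y)$. For $g\in L^1(\nu)$ define
\[
\Lambda(g):=\sum_{i:\,0<t_i\le\tau(y_i)}g(y_i,w_i),\qquad \Lambda^*(g):=\int g(y,w)\tau(y)\,d\nu,
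\]
and put $G:=\Lambda-\Lambda^*$ and $\Theta:=\Lambda+\Lambda^*$. Here $\Lambda^*(g)$ is the final value of the compensator of the sum $\Lambda(g)$, taken in order of arrival. If $|g|\le g'$, then $|G(g)|\le\Theta(g')$ and $\E\Theta(g')=2\nu(g')/\lambda$.

For $f\in\cL$ put $\bar f(y,w):=w\,T_nf(y)$. Then $\Lambda^*(\bar f)=0$ and $\E[G(\bar f)\mid\Po]=\zeta(T_nf)$. By Jensen's inequality, for any countable class of functions $f$,
\begin{equation}
\E\sup_f|\zeta(T_nf)|\le\E\sup_f|G(\bar f)| .
\label{atoms}
\end{equation}

\begin{lemm}
\label{taulem}
There are $c,C>0$ such that $\E\exp(\int\chi\tau\,dy)\le\exp(C\int\chi\,dy)$ for all Borel $\chi:\R^d\to[0,c]$.
\end{lemm}

\begin{proof}
Choose a ball $B$ of radius $r$, centred at the origin, with $\lambda':=\E\cH_d(S\cap B)>0$. Define $\tau'\ge\tau$ by replacing each leaf $S+x$ by $(S\cap B)+x$. Each $\tau'(y)$ is exponential with rate $\lambda'$.

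Tile $\R^d$ by cubes $Q$ of side $2r+1$, and divide them into $2^d$ classes according to the parities of their coordinates. The restrictions of $\tau'$ to the cubes of one class are independent. Put $p_Q:=2^d\int_Q\chi$, which is at most $\lambda'/2$ if $c$ is small. By H\"older's inequality over the classes and Jensen's inequality within each cube,
\[
\E e^{\int\chi\tau'}\le\prod_Q\Big(\E e^{2^d\int_Q\chi\tau'}\Big)^{2^{-d}}
\le\prod_Q(1-p_Q/\lambda')^{-2^{-d}}\le\exp\Big(\frac2{\lambda'}\int\chi\Big).\qedhere
\]
\end{proof}

\begin{lemm}
\label{maxlem}
Let $g_1,\dots,g_N\in L^1(\nu)$ satisfy $|g_j|\le b$, and put $\ell:=\log(2N)$. Then
\begin{align}
\E\max_j|G(g_j)|&\le C\Big(b\ell+\sqrt\ell\,\max_j\nu(g_j^2)^{1/2}\Big),\label{max1}\\
\E\max_j\Theta(|g_j|)&\le C\Big(b\ell+\max_j\nu(|g_j|)\Big).\label{max2}
\end{align}
\end{lemm}

\begin{proof}
For bounded $g\in L^1(\nu)$, the exponential supermartingale of a point process gives $\E\exp(\Lambda(2g)-\Lambda^*(e^{2g}-1))\le1$. By the Cauchy--Schwarz inequality,
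\[
\E e^{\Lambda(g)\mp\Lambda^*(g)}\le\big(\E\exp\Lambda^*(e^{2g}-1\mp2g)\big)^{1/2}.
\]
For $|v|\le1/2$ we have $e^{2v}-1-2v\le4v^2$, and for $0\le v\le1/2$ we have $e^{2v}-1+2v\le6v$. So Lemma \ref{taulem} shows that, with new constants,
\[
\E e^{G(g)}\le e^{C\nu(g^2)},\qquad \E e^{\Theta(|g|)}\le e^{C\nu(|g|)},\qquad\mbox{whenever }|g|\le c .
\]
Apply these bounds to $\pm ug_j$ with $0<u\le c/b$, sum over $j$, and use Jensen's inequality. The left sides of (\ref{max1}) and (\ref{max2}) are then at most
\[
\ell/u+Cu\max_j\nu(g_j^2)\qquad\mbox{and}\qquad \ell/u+C\max_j\nu(|g_j|),
\]
respectively. Optimising over $u$ gives the result.
\end{proof}

\begin{lemm}
\label{chain}
Under the hypotheses of Theorem \ref{uniform}, for each $\eps>0$ there is a map $\pi:\cF_0\to\cF_0$ with finite range such that $\limsup_n\E\sup_{f\in\cF_0}|X_n(0,f-\pi f)|\le\eps$.
\end{lemm}

\begin{proof}
Choose $A<\infty$ and a bounded Borel set $B$ with $2|f|\le A\one_B$ for all $f\in\cF$. For each $p\in\N$, assign every $f\in\cF_0$ to one of $N(2^{-p})$ brackets of size at most $2^{-p}$. Say that two functions are in the same {\em $p$-cell} if they are assigned the same brackets at levels $1,\dots,p$. Let $N_p$ be the number of $p$-cells, and $\ell_p:=\log(2N_p)$. Since $N_p\le\prod_{j\le p}N(2^{-j})$, the entropy condition implies
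\[
\sum_p2^{-p}\sqrt{\ell_{p+1}}<\infty .
\]
Choose a representative in each $p$-cell, and let $\pi_pf$ be that of the cell of $f$. Let $\Delta_pf$ be the pointwise minimum of $A\one_B$ and the widths $u-l$ of the first $p$ brackets of $f$. Put
\[
D_pf(y,w):=|w|\,T_n\Delta_pf(y),\qquad \gamma_p:=2^{-p}\sqrt{n/\ell_{p+1}} .
\]
Then $D_pf$ depends only on the $p$-cell of $f$, is nonincreasing in $p$, and dominates $|\bar f-\bar f'|$ for every $f'$ in that cell. Also $\nu((D_pf)^2)\le4^{-p}n\,\E V^2$.

Fix $p_0<p_1$. Let $\kappa=\kappa_f(y,w)$ be the least $p\ge p_0$ with $D_pf(y,w)>\gamma_p$, or $\infty$ if there is none. Then
\begin{align*}
\bar f-\overline{\pi_{p_0}f}={}&\sum_{p=p_0}^{p_1}(\bar f-\overline{\pi_pf})\one\{\kappa=p\}
+\sum_{p=p_0+1}^{p_1}(\overline{\pi_pf}-\overline{\pi_{p-1}f})\one\{\kappa\ge p\}\\
&+(\bar f-\overline{\pi_{p_1}f})\one\{\kappa>p_1\}.
\end{align*}
We bound $\E\sup_f|G(\cdot)|$ for each term.

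In the first sum, the term with $p=p_0$ is dominated by $A|w|\one\{A|w|>\gamma_{p_0}\}T_n\one_B(y)$. This function has $\nu$-integral $o(\sqrt n)$, because $\E w^2<\infty$. So the term contributes $o(\sqrt n)$.

For $p>p_0$, the $p$th term of the first sum is dominated by $D_pf\,\one\{\kappa=p\}$. There are at most $N_p$ such functions. Each is at most $\gamma_{p-1}$, and has $\nu$-integral at most $\nu((D_pf)^2)/\gamma_p$. By (\ref{max2}), the contribution is at most $C2^{-p}\sqrt{n\ell_{p+1}}$.

The $p$th term of the second sum also ranges over at most $N_p$ functions. Each has modulus at most $\min(D_{p-1}f,\gamma_{p-1})$. By (\ref{max1}), the contribution is at most $C2^{-p}\sqrt{n\ell_p}$.

The last term is dominated by $\gamma_{p_1}T_n\one_B(y)$, so its contribution tends to zero as $p_1\to\infty$ with $n$ fixed.

Combining these estimates with (\ref{atoms}), we obtain
\[
\limsup_n\E\sup_{f\in\cF_0}|X_n(0,f-\pi_{p_0}f)|\le C\sum_{p>p_0}2^{-p}\sqrt{\ell_{p+1}} .
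\]
Take $\pi=\pi_{p_0}$ with $p_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By \cite[Theorems 1.5.4 and 1.5.6]{VW}, convergence in the uniform norm to a tight limit follows from finite-dimensional convergence together with the following property. For each $\delta>0$ there is a finite partition of the index set such that, for all large $n$, with outer probability at most $\delta$ the oscillation on some part exceeds $\delta$. Finite-dimensional convergence is given by Theorem \ref{moments}.

Let $\pi$ be as in Lemma \ref{chain}. By Lemma \ref{jumps}, the maximum of $e^{\lambda t}|X_n(t,f-\pi f)|$ over a finite subset of $\cF_0$ is a submartingale in $t$. By Doob's inequality, stationarity and monotone convergence,
\begin{equation}
\limsup_n\Pr\Big[\sup_{t\in I}\sup_{f\in\cF_0}|X_n(t,f-\pi f)|>\delta/3\Big]\le3e^{\lambda\cH_1(I)}\eps/\delta .
\label{doob}
\end{equation}
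Each $f\in\cF\setminus\cF_0$ is the pointwise limit of a sequence in $\cF_0$. Passing to a subsequence, we may assume that $\pi$ is constant along it, and we define $\pi f$ to be that constant value. By bounded convergence, the supremum in (\ref{doob}) is unchanged when $\cF_0$ is replaced by $\cF$.

By Theorem \ref{moments}, each of the finitely many processes $X_n(\cdot,\pi f)$ converges in $D(I,\R)$ to a continuous limit. So the required property holds if we take $\eps$ small, partition $\cF$ according to the value of $\pi$, and partition $I$ into sufficiently short intervals. Finally, a tight Gaussian limit has paths that are uniformly continuous for its $L^2$ pseudometric \cite[Example 1.5.10]{VW}. By (\ref{sigma}), this gives the stated continuity.
\end{proof}

\section{Proofs for cell boundaries, and the examples}
\label{secapps}

\begin{proof}[Proof of Theorems \ref{line} and \ref{plane}]
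Take $M:=\cH_{d-1}(\partial S\cap\cdot)$. This is a random measure by \cite[Lemma 7.2]{Pen} if $d=1$, and by assumption if $d=2$. By \cite[Proposition 4.4]{Pen}, the resulting DLRM is $\eta_t$ or $\phi_t$ respectively. Since $M$ is singular and $\lambda>0$, the measure $\mu$ is not almost surely zero. So $\sigma>0$ whenever Theorem \ref{moments} applies.

The indicators of the intervals $[0,s]$, $0\le s\le1$, form an admissible class with $N(\eps)=O(\eps^{-2})$. The indicators of compact convex subsets of $[0,1]^2$ form an admissible class, as one sees by approximating from outside by polygons with rational vertices. For this class $\log N(\eps)=O(1/\eps)$, by \cite[Corollary 2.7.9]{VW}. So both parts (a) follow from Theorem \ref{uniform}.

For the parts (b), we have $|M|\le2$ in the first case, and $|M|$ is a constant multiple of $H^{1/2}$ in the second. In both cases $\E H^2<\infty$ implies $\E|M|^2<\infty$, while $\E H^2=\infty$ implies $\E[(|M|-\alpha H)^2]=\infty$. Now apply Proposition \ref{sharp}(a).
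\end{proof}

\begin{proof}[Verification of the examples]
In Example 1, $\alpha=1/2$ and $\hat\mu(0)=0$. For $k\ne0$ we have $|\hat\mu(k)|=2\sin^2(kH/4)/|k|$, so
\[
h(k)=\frac12\int_{|k|/4}^\infty\frac{\sin^4s}{s^3}\,ds .
\]
Thus $h$ is bounded, and tends to a limit $h_0>0$ as $k\to0$ through non-zero values.

Fix $f\in C_c$ and $\delta>0$. The placed leaves with $H>\delta n$ that meet the support of $T_nf$ have $m$-measure $O(1/n)$. By Plancherel's theorem, those with $H\le\delta n$ contribute to $\int a_{n,f}^2\,dm$ at most
\[
\frac1{4\pi}\int|\hat f(k)|^2\int_0^{\delta|k|/4}\frac{\sin^4s}{s^3}\,ds\,dk,
\]
which tends to zero with $\delta$. So (\ref{GK}) holds with $q=0$, and the limit law has variance $\theta^2\|f\|_2^2/(2\lambda)$. On the other hand, (\ref{varasy}) and (\ref{planch}) give $\Var X_n(0,f)\to(h_0+\theta^2)\|f\|_2^2/(2\lambda)$.

In Example 2, $\alpha=1$ and
\[
h(k)\le\sum_j\min\big(4,\ 4k^2v_j^4,\ 16k^{-2}v_j^{-2}\big).
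\]
At most one $j$ satisfies $v_j<1/|k|<v_j^2$, and the other terms are dominated by two geometric series. So $K<\infty$. Now take $f=\one_{[0,1]}$ and $n=v_j^2$. Every leaf of type $j$ placed at $x\in[0,n-v_j]$ has $a_{n,f}=-1$. These placed leaves have $m$-measure $1-v_j^{-1}$, so (\ref{GK}) fails.
\end{proof}

\end{document}
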